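\documentclass[reqno,11pt]{amsart}

\usepackage{amssymb}
\usepackage{mathtools}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prp}[thm]{Proposition}

\theoremstyle{remark}
\newtheorem*{remsthm}{Remarks on Theorem 1.1}

\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\Lo}{\mathbb{L}}
\newcommand{\dd}{\,\mathrm d}

\title[Sharp stability of the Bahn--Ehrlich inequality]{A short proof of the sharp stability \\ of the Bahn--Ehrlich isoperimetric inequality}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short, self-contained proof of the theorem of Lange and Peteranderl that the deficit in the Lorentzian isoperimetric inequality of Bahn and Ehrlich controls the square of the Fraenkel asymmetry, with the optimal constant $2(n+1)^2/n$. We join the hypersurface to a hyperboloid by a line segment in $L^{(n+1)/n}$ and apply Taylor's formula and H\"older's inequality along this segment. No decomposition of the hypersurface and no auxiliary inequality between real numbers is needed. The same lines prove stability in a stronger distance, again with the optimal constant.
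\end{abstract}

\maketitle

\section{Introduction and main results}

Once the equality cases of a geometric inequality are known, one can ask whether near equality forces a competitor to be near one of them. For the Euclidean isoperimetric inequality, Fusco, Maggi, and Pratelli \cite{FMP08} showed that the deficit bounds the square of the Fraenkel asymmetry, and Figalli and Indrei \cite{FI13} obtained such a bound inside convex cones. This note is about the Lorentzian version of the problem.

Let $I^+(O)$ be the chronological future of the origin in Minkowski space $\Lo^{n+1}$, and let $\pi$ be its radial projection onto the unit hyperboloid $\HH^n$, which carries the hyperbolic measure $\mu$. For $S\subset I^+(O)$ put $C(S)\coloneqq\{\lambda v\mid 0<\lambda\leq 1,\ v\in S\}$. Bahn and Ehrlich \cite{BE99} proved that the area $A(S)$ of a compact spacelike achronal hypersurface is at most that of the piece of hyperboloid which cuts the same volume $V(C(S))$ out of the cone $\R_+S$. In other words, the \emph{deficit}
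\[
 \delta_{BE}(S)\coloneqq \frac{(n+1)\,V(C(\pi(S)))^{\frac1{n+1}}\,V(C(S))^{\frac n{n+1}}}{A(S)}-1
\]
is nonnegative. Write $B_t(\R_+S)\coloneqq\{v\in\R_+S\mid |v|<t\}$, and fix the radius $t>0$ by the condition $V(B_t(\R_+S))=V(C(S))$. The \emph{Fraenkel asymmetry} of $S$ is
\[
 A_F(S)\coloneqq\frac{V(C(S)\Delta B_t(\R_+S))}{V(C(S))}\,.
\]
Our aim is a simpler proof of the following result of Lange and Peteranderl \cite[Theorem~1.1]{LP26}. The terminology is explained in Section~\ref{sec:prel}.

\begin{thm}[Sharp stability in the Fraenkel asymmetry]\label{thm:main}
Let $n\in\N$, and let $S$ be an achronal Lipschitz hypersurface of a conical Minkowski spacetime $M\subset\Lo^{n+1}$. If $V(C(S))$ and $\mu(\pi(S))$ are finite, then
\[
 A_F(S)^2\leq\frac{2(n+1)^2}{n}\,\delta_{BE}(S)\,.
\]
Neither the exponent $2$ nor the constant $2(n+1)^2/n$ can be lowered.
\end{thm}

\begin{remsthm}
(i) The hypersurface may be noncompact, disconnected, or lightlike in places. If $A(S)=0$, we set $\delta_{BE}(S)=\infty$.

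(ii) Our proof uses neither the Bahn--Ehrlich inequality nor any result of \cite{LP26}. In particular, it reproves $\delta_{BE}\geq0$.

(iii) The paper \cite{LP26} also treats an inequality of Cavalletti and Mondino and stability in a Hausdorff-type distance. We do not revisit these topics.
\end{remsthm}

As in \cite{LP26}, we view $S$ as a radial graph $\{f(x)x\mid x\in\pi(S)\}$. With $t$ as above, set
\begin{equation}\label{eq:notation}
 q\coloneqq\frac{n+1}{n}\in(1,2]\,,\qquad
 \nu\coloneqq\frac{\mu|_{\pi(S)}}{\mu(\pi(S))}\,,\qquad
 h\coloneqq\Big(\frac ft\Big)^n\,.
\end{equation}
Then $h$ is a unit vector of $L^q(\nu)$, and the hyperboloid of radius $t$ corresponds to the unit vector $1$. Their distance
\[
 A_F^{(q)}(S)\coloneqq\|h-1\|_{L^q(\nu)}
\]
is one of the asymmetries considered in \cite[Appendix~A]{LP26}. We show that it fits between the two sides of Theorem~\ref{thm:main} without any loss.

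\begin{thm}[Sharp stability in the $L^q$-asymmetry]\label{thm:Lq}
Under the assumptions of Theorem~\ref{thm:main},
\[
 A_F(S)\leq\frac{n+1}{n}\,A_F^{(q)}(S)
 \qquad\text{and}\qquad
 A_F^{(q)}(S)^2\leq 2n\,\delta_{BE}(S)\,.
\]
Both constants are optimal.
\end{thm}

The proof rests on the fact that the segment from $1$ to $h$ stays in the unit ball of $L^q(\nu)$. We expand the volume density $h^q$ along this segment. The expansion to first order gives the first inequality, and the expansion to second order gives the second.

\subsection{Comparison with earlier proofs}
In the notation \eqref{eq:notation}, the estimate in Theorem~\ref{thm:main} reduces to
\begin{equation}\label{eq:pinsker}
 \|h^q-1\|_{L^1(\nu)}^2\leq\frac{2q^2}{q-1}\Big(1-\int h\dd\nu\Big)\,.
\end{equation}
Lange and Peteranderl split $S$ at the level $h=1$ and apply the Bahn--Ehrlich inequality to both parts. This leaves an inequality for four positive numbers \cite[Proposition~4.1]{LP26}, which they prove by differentiating, changing variables, and differentiating again.

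Inequality \eqref{eq:pinsker} itself is older. It is a Pinsker-type inequality of Gilardoni \cite{Gi10}, which Agrawal and Horel \cite{AH21} rederived by convex duality and which Leng and Lu \cite{LL26} recently obtained as a stability theorem for H\"older's inequality. The proofs in \cite{Gi10,LL26} are the shortest earlier ones that we know. Both apply the Cauchy--Schwarz inequality to the pointwise bound
\[
 1+r(z-1)-z^r\geq\frac{r(1-r)}2\,\frac{(z-1)^2}{1+\frac{2-r}3(z-1)}\,,\qquad z>0\,,\quad r=\frac1q\,.
\]
Here one first has to find the denominator, since no coefficient other than $(2-r)/3$ works. One then has to verify the bound by clearing the denominator and determining the sign of a second or third derivative. Our proof has neither step. The only function we differentiate in proving \eqref{eq:pinsker} is a power, and the optimal constant comes directly from its Taylor coefficients.

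The idea of passing through the $L^q$-distance is due to Carlen \cite{Ca17}, who worked with matrices, and it reappears in \cite[Appendix~A]{LP26}. Both papers start from the H\"older inequality with remainder of Carlen, Frank, and Lieb \cite{CFL14} or its matrix analogue. They miss the optimal constant by factors of $18$ and $8$, respectively, although Carlen recovers it in the limit $q\to1$. In particular, \cite{LP26} has $2(n+1)/n$ and $4n$ in place of the constants of Theorem~\ref{thm:Lq}.

Taken separately, our two estimates are of a familiar kind. The first is a Lipschitz bound for the Mazur map $h\mapsto h^q$; cf.~\cite{Ri15}. The second is an instance of the optimal $2$-uniform convexity of $L^q$, for which we refer to Ball, Carlen, and Lieb \cite{BCL94}, and estimating a second derivative by H\"older's inequality is a standard way to prove that property. What we add is the observation that both estimates can be read off from one Taylor expansion, with constants that combine to the optimal one for every $n$.

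\subsection{Structure of the paper}
Section~\ref{sec:prel} fixes the definitions. In Section~\ref{sec:func} we express the asymmetry and bound the deficit in terms of $h$. Since an upper bound for the area suffices, we can do without the description of achronal sets by Lipschitz functions given in \cite{LP26}. Section~\ref{sec:stab} contains the main argument and the example that shows sharpness.

\section{Preliminaries}\label{sec:prel}

\subsection{Minkowski space}
We realize $\Lo^{n+1}$ as $\R^{n+1}$ with $\langle v,w\rangle=-v_0w_0+v_1w_1+\dots+v_nw_n$ and put $|v|\coloneqq\sqrt{|\langle v,v\rangle|}$. A vector $v$ is \emph{timelike} if $\langle v,v\rangle<0$, and $I^+(O)$ consists of the timelike vectors with $v_0>0$. Any $v,w\in I^+(O)$ satisfy $\langle v,w\rangle<0$. On $\HH^n\coloneqq\{v\in I^+(O)\mid|v|=1\}$ the inner product induces the hyperbolic metric, and $\pi(v)=v/|v|$. The volume $V$ is the Lebesgue measure. In polar coordinates $v=\rho x$, with $\rho\in\R_+=(0,\infty)$ and $x\in\HH^n$, it reads
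\begin{equation}\label{eq:polar}
 \mathrm dV=\rho^n\dd\rho\dd\mu(x)\,.
\end{equation}

\subsection{Achronal hypersurfaces and their area}
A \emph{conical Minkowski spacetime} is a set $M=\R_+\Omega$, where $\Omega\subset\HH^n$ is a nonempty $n$-dimensional Lipschitz submanifold with boundary. As in \cite{LP26}, $\Omega$ need not be connected. A \emph{timelike curve} is a locally Lipschitz curve $\gamma$ with $\gamma'\in I^+(O)$ almost everywhere. A set $S\subset M$ is \emph{achronal} if no timelike curve in $M$ meets it twice.

A \emph{Lipschitz hypersurface} of $M$ is a nonempty $n$-dimensional Lipschitz submanifold with boundary $S\subset M$. It is covered by countably many bi-Lipschitz parametrizations $X\colon U\to S$, each defined on a nonempty, relatively open subset $U$ of a closed half-space of $\R^n$. By Rademacher's theorem, the Gram matrix $G_X\coloneqq(\langle\partial_iX,\partial_jX\rangle)_{i,j}$ exists almost everywhere. The \emph{area} $A$ is the measure on $S$ that has density $\sqrt{|\det G_X|}$ in each parametrization.

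We use two classical theorems about a continuous injective map $\xi\colon U\to\HH^n$. By invariance of domain, $\xi$ maps the interior $U^\circ$ onto an open set. If $\xi$ is locally Lipschitz, then the area formula \cite[Section~3.3]{EG15} states that
\begin{equation}\label{eq:areaformula}
 \int_E(\varphi\circ\xi)\sqrt{\det G_\xi}\dd y=\int_{\xi(E)}\varphi\dd\mu
\end{equation}
for all Borel sets $E\subset U$ and all Borel functions $\varphi\geq0$.

\section{Functional representation of the deficit and the asymmetry}\label{sec:func}

The following lemma is the only place in the proof of the estimates where achronality enters. It is a weak form of the area formula for graphs in \cite[Subsection~3.2]{LP26}.

\begin{lem}\label{lem:area}
Let $S$ be an achronal Lipschitz hypersurface of $M$. Then $\mu(\pi(S))>0$, there is a Borel function $f\colon\pi(S)\to\R_+$ with $S=\{f(x)x\mid x\in\pi(S)\}$, and
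\[
 A(S)\leq\int_{\pi(S)}f^n\dd\mu\,.
\]
\end{lem}

\begin{proof}
The rays of $M$ are timelike curves, so $\pi$ is injective on $S$. This defines $f$. Both $\pi(S)$ and $f$ are Borel, because $S$ is a countable union of compact sets, on each of which $\pi$ is a homeomorphism onto its image.

Write a parametrization $X\colon U\to S$ as $X=\rho\,\xi$ with $\xi=\pi\circ X$ and $\rho=|X|=f\circ\xi$. The map $\xi$ is injective and locally Lipschitz. Hence $\xi(U^\circ)$ is open, so that $\mu(\pi(S))>0$ and $X(U^\circ)$ lies in the interior of $M$.

Let $X$ be differentiable at $y\in U^\circ$, and let $e\in\R^n$. The vector $\partial_eX(y)$ is not timelike. Otherwise, for small $\tau>0$, the chord between $X(y)$ and $X(y+\tau e)$ would be a timelike curve in $M$ that meets $S$ twice. Since $\langle\xi,\xi\rangle=-1$ and $\langle\xi,\partial_e\xi\rangle=0$, we obtain at $y$
\[
 0\leq\langle\partial_eX,\partial_eX\rangle=\rho^2\langle\partial_e\xi,\partial_e\xi\rangle-(\partial_e\rho)^2\,.
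\]
Thus $0\leq G_X\leq\rho^2G_\xi$ as quadratic forms, and so $\sqrt{\det G_X}\leq\rho^n\sqrt{\det G_\xi}$ almost everywhere in $U$. By \eqref{eq:areaformula}, every Borel set $D\subset X(U)$ satisfies $A(D)\leq\int_{\pi(D)}f^n\dd\mu$. We partition $S$ into countably many such sets. Their projections are disjoint, and summation gives the claim.
\end{proof}

Now let $S$ be as in Theorem~\ref{thm:main}. Integrating \eqref{eq:polar} along rays gives
\begin{gather*}
 V(C(S))=\frac1{n+1}\int_{\pi(S)}f^{n+1}\dd\mu\,,\qquad V(C(\pi(S)))=\frac{\mu(\pi(S))}{n+1}\,,\\
 V(C(S)\Delta B_t(\R_+S))=\frac1{n+1}\int_{\pi(S)}|f^{n+1}-t^{n+1}|\dd\mu\,.
\end{gather*}
The radius $t$ is determined by $(n+1)V(C(S))=t^{n+1}\mu(\pi(S))$, so the numerator in the definition of $\delta_{BE}(S)$ equals $t^n\mu(\pi(S))$. In the notation \eqref{eq:notation} we have $h^q=(f/t)^{n+1}$. Together with Lemma~\ref{lem:area}, this yields
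\begin{equation}\label{eq:dictionary}
 \int h^q\dd\nu=1\,,\qquad A_F(S)=\int|h^q-1|\dd\nu\,,\qquad
 \frac1{1+\delta_{BE}(S)}=\frac{A(S)}{t^n\mu(\pi(S))}\leq\int h\dd\nu\,.
\end{equation}

\section{Stability and its sharpness}\label{sec:stab}

\subsection{A quantitative H\"older inequality}
In this subsection $\nu$ is an arbitrary probability measure, and $\|\cdot\|_p$ is the norm of $L^p(\nu)$.

\begin{prp}\label{prp:key}
If $1<q\leq2$ and $h$ is a positive function with $\|h\|_q=1$, then
\[
 \|h^q-1\|_1\leq q\,\|h-1\|_q
 \qquad\text{and}\qquad
 \frac{q-1}2\,\|h-1\|_q^2\leq1-\int h\dd\nu\,.
\]
\end{prp}

\begin{proof}
Put $u\coloneqq h-1$ and $h_s\coloneqq1+su=(1-s)+sh$ for $s\in[0,1]$. Then $h_s>0$, and $\|h_s\|_q\leq1$ by the triangle inequality. Hence H\"older's inequality gives
\begin{equation}\label{eq:holder}
 \int|u|\,h_s^{q-1}\dd\nu\leq\|u\|_q
 \qquad\text{and}\qquad
 \|u\|_q^2\leq\int u^2h_s^{q-2}\dd\nu\,,
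\end{equation}
where the second bound comes from the factorization $|u|^q=(u^2h_s^{q-2})^{q/2}\,(h_s^q)^{1-q/2}$. By Taylor's formula for $s\mapsto h_s^q$, we have pointwise
\[
 |h^q-1|=q\int_0^1|u|\,h_s^{q-1}\dd s\,,\qquad
 \frac{h^q-1}q-u=(q-1)\int_0^1(1-s)\,u^2h_s^{q-2}\dd s\,.
\]
Integrate both identities with respect to $\nu$, exchange the order of integration (the integrands are nonnegative), and insert \eqref{eq:holder}. The first identity gives $\|h^q-1\|_1\leq q\|u\|_q$. Since $\int(h^q-1)\dd\nu=0$, the second gives $-\int u\dd\nu\geq\frac{q-1}2\|u\|_q^2$.
\end{proof}

\subsection{Proof of the estimates in Theorems \ref{thm:main} and \ref{thm:Lq}}
We apply Proposition~\ref{prp:key} with $q=(n+1)/n$, so that $q-1=1/n$. By \eqref{eq:dictionary}, we find $A_F(S)\leq\frac{n+1}nA_F^{(q)}(S)$ and
\[
 \frac1{2n}\,A_F^{(q)}(S)^2\leq1-\int h\dd\nu\leq1-\frac1{1+\delta_{BE}(S)}\leq\delta_{BE}(S)\,.
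\]
These are the estimates of Theorem~\ref{thm:Lq}. Combining them, we arrive at
\[
 A_F(S)^2\leq\Big(\frac{n+1}n\Big)^2\,2n\,\delta_{BE}(S)=\frac{2(n+1)^2}n\,\delta_{BE}(S)\,,
\]
which is the estimate of Theorem~\ref{thm:main}.\hfill\qed

\subsection{Sharpness of the constants and the exponent}
We use the example of \cite[Subsection~4.4]{LP26}. Let $\Omega_+$ and $\Omega_-$ be disjoint closed balls of equal radius in $\HH^n$. In the fixed smooth spacetime $M=\R_+(\Omega_+\cup\Omega_-)$, consider the compact smooth hypersurfaces
\[
 S_\varepsilon\coloneqq(1+\varepsilon)^{\frac1{n+1}}\Omega_+\cup(1-\varepsilon)^{\frac1{n+1}}\Omega_-\,,\qquad0<\varepsilon<1\,.
\]
A timelike curve $\gamma$ in $M$ stays in one component of $M$, and $|\gamma|$ is strictly increasing because $(|\gamma|^2)'=-2\langle\gamma,\gamma'\rangle>0$ almost everywhere. Therefore $S_\varepsilon$ is achronal.

Here $t=1$ and $h^q=1\pm\varepsilon$ on $\Omega_\pm$, so $A_F(S_\varepsilon)=\varepsilon$. As $A(\lambda\Omega_\pm)=\lambda^n\mu(\Omega_\pm)$ for $\lambda>0$, we also have
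\[
 \frac1{1+\delta_{BE}(S_\varepsilon)}=\frac{(1+\varepsilon)^{\frac n{n+1}}+(1-\varepsilon)^{\frac n{n+1}}}2=1-\frac n{2(n+1)^2}\,\varepsilon^2+\mathcal O(\varepsilon^4)\,.
\]
Consequently, as $\varepsilon\to0$,
\[
 \frac{A_F(S_\varepsilon)^2}{\delta_{BE}(S_\varepsilon)}\to\frac{2(n+1)^2}n
 \qquad\text{and}\qquad
 \frac{A_F(S_\varepsilon)^\alpha}{\delta_{BE}(S_\varepsilon)}\to\infty\quad\text{for every }\alpha<2\,.
\]
So the constant and the exponent in Theorem~\ref{thm:main} are optimal. Lowering either constant in Theorem~\ref{thm:Lq} would lower the constant in Theorem~\ref{thm:main}, so these two are optimal as well. This completes the proofs of both theorems.\hfill\qed

\end{document}
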